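# Sharp limits on measuring fringe visibility while keeping the path of every photon

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Afshar argued that fringe visibility, being an ensemble property, can be measured while the path of every photon is determined. His wire grid does not achieve this. We determine how well any apparatus can. Let $K$ be the which-way knowledge for each of $N$ photons, and let $W^2$ be the fraction of the available Fisher information on the visibility $V$ that the apparatus collects. We prove the duality relation $W^2+K^2\le 1+(N-1)(1-V^2)(1-W^2)(1-K^2)$. Wire grids, and all other photon-by-photon devices, obey $W^2+K^2\le1$. With a quantum pointer shared by the photons the sum approaches 2, and its least possible deficit is asymptotically $2/\sqrt{N(1-V^2)}$. We find the optimal precision for $V$ at every $K$, including the leading correction to shot noise. For the test of dark fringes we give the exact optimum at every $N$ and $K$. Extensions to unknown fringe positions and to many slits are derived, and a two-photon experiment is proposed.

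**Keywords:** complementarity, which-way experiments, Afshar experiment, duality relation, ensemble measurement, Fisher information, quantum memory

## 1. INTRODUCTION

In a two-path interferometer, the fringe contrast displayed by an apparatus and its which-way knowledge have squares that sum to at most one.$^{1,2}$ Afshar placed thin wires in the dark fringes of a dual pinhole, imaged the pinholes downstream, and reported $V^2+K^2\approx2$.$^{3}$ A later low-flux version reported $V^2+K^2\ge1.35$.$^{4}$ These numbers do not violate the single-photon inequality, because they combine the visibility of the *incident light* with the path knowledge of the *apparatus*. The inequality holds when both quantities are evaluated for the apparatus.$^{5,6}$ Jacques *et al.* measured $0.96\pm0.03$ in this way.$^{6}$

Afshar's motivating idea survives this criticism: an ensemble property might be measured at little cost to each member of the ensemble. Aharonov and Reznik showed that a pointer coupled to a collective spin can be accurate while hardly disturbing any individual spin.$^{7}$ Related constructions appear in work on macroscopic observables and gentle measurement.$^{8-10}$ We take the shared pointer from this literature. Our question is what the best possible apparatus can do.

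The closest earlier limits answer other questions:

- Gentle-measurement theory gives scaling laws, including optimal rates for copy-by-copy measurements.$^{10,11}$
- Janssens' joint-measurement inequality bounds the added variance of a pointer that is unbiased on all states, and it refers to the worst input state.$^{12}$
- Many-copy fidelity trade-offs concern pure states, and either the whole output or a single output copy.$^{13}$
- Multi-copy joint measurability asks for the correct statistics of each observable, without a path label for each particle.$^{14}$

Here we allow every quantum measurement on $N$ photons and require a reliable path label for each one. Theorem 1 characterizes all readouts compatible with a given $K$. Theorem 2 is the $N$-photon duality relation, and Theorem 3 shows that exceeding its one-photon form requires a joint quantum measurement. Theorems 4 and 5 give the optimal measurement and the optimal test of visibility. To our knowledge, the $N$-photon relation and these optimality results are new. Borrowed ingredients are credited where they are used. All results are analytical and follow from standard quantum mechanics.

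## 2. OPERATIONAL MEASURES OF THE COMPLEMENTARY QUANTITIES

### 2.1 Photons and apparatus

The $N$ photons arrive in separate time slots. Each has path states $|1\rangle,|2\rangle$. The bright and dark modes are $|\pm\rangle=(|1\rangle\pm|2\rangle)/\sqrt2$, and the path observable is

$$Z=|1\rangle\langle1|-|2\rangle\langle2|=|+\rangle\langle-|+|-\rangle\langle+|.$$

With balanced beams and known fringe positions, each photon is in the state

$$\rho_V=(1-q)|+\rangle\langle+|+q|-\rangle\langle-|,\qquad q=(1-V)/2. \tag{1}$$

Negative $V$ describes fringes shifted by half a period. The state $\rho_V^{\otimes N}$ is a mixture of strings $|x\rangle$, $x\in\{\pm1\}^N$, with weights $P(x)=\prod_i(1+Vx_i)/2$. The number $k$ of dark entries has the binomial distribution $B_N(k)$ with parameter $q$. We write

$$L=N(1-V^2),\qquad v=\operatorname{Var}k=L/4. \tag{2}$$

An *apparatus* is an arbitrary positive-operator-valued measurement $\{E_m\}$ on the $N$ photons. The record $m$ contains everything observed, and $\int dm$ denotes a sum or an integral over records. We put $p_x(m)=\langle x|E_m|x\rangle$.

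### 2.2 Which-way knowledge

From the record, the apparatus assigns a path label $b_i(m)=\pm1$ to every photon. Lost photons must also be labelled, by guessing if necessary, so there is no postselection.

To calibrate label $i$, send photon $i$ through a randomly chosen pinhole while the other photons are in a state $\omega$. With $\hat b_i=\int b_i(m)E_m\,dm$, define

$$K_i(\omega)=1-2\Pr(\text{label }i\text{ is wrong})=\tfrac12\operatorname{Tr}[\hat b_i\,(Z_i\otimes\omega)],\qquad K=\min_{i,\omega}K_i(\omega). \tag{3}$$

We consider $0\le K\le1$. For one photon, this is the usual which-way knowledge.

It is not enough to calibrate with all photons in definite paths. Consider an apparatus that first asks whether all $N$ photons are bright and then images the pinholes. It scores $1-2^{1-N}$ on that weaker calibration. Yet it learns nothing about the path of one marked photon sent among $N-1$ bright ones. Definition (3) excludes this.

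### 2.3 Fringe information

For $|V|<1$, the record has density $P(m)=\sum_xP(x)p_x(m)$. Its Fisher information is

$$F=\int \frac{[\partial_VP(m)]^2}{P(m)}\,dm .$$

The Cramér–Rao inequality says that an unbiased estimate of $V$ has variance at least $1/F$. Introduce

$$w_i=\frac{x_i}{1+Vx_i},\qquad s=\sum_iw_i=\partial_V\ln P(x)=-\frac{2(k-Nq)}{1-V^2}. \tag{4}$$

Then $\partial_V\ln P(m)=\mathbb E[s|m]$, so $F\le F_0=\mathbb E s^2=N/(1-V^2)$. Counting the dark photons destructively attains $F_0$. We define

$$W^2=F/F_0. \tag{5}$$

If one photon triggers a detector with probability $(1+wV)/2$, then $W=|w|$ at $V=0$. Thus $W$ extends the fringe contrast of an apparatus to arbitrary records. Fisher information has been used before in single-particle duality relations.$^{15}$

Sacrificing a fraction $f$ of the photons gives only $W^2\le f$. Having both $W\approx1$ and $K\approx1$ therefore means that the *same* photons supply both kinds of information, as Jacques *et al.* require.$^{6}$

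## 3. THEORY OF ENSEMBLE MEASUREMENTS

### 3.1 Readouts compatible with path knowledge

Call two strings *neighbours* if they differ in one position $i$. Write them as $(+,y)$ and $(-,y)$, where $y$ lists the other entries. Their *overlap* is

$$c_i(y)=\int\sqrt{p_{+,y}(m)\,p_{-,y}(m)}\,dm. \tag{6}$$

**Theorem 1.** A family of distributions $p_x$ can be produced by an apparatus with knowledge at least $K$ if and only if $c_i(y)\ge K$ for all $i$ and $y$.

**Proof.** Since $E_m\ge0$ and $|b_i|=1$, the Cauchy–Schwarz inequality gives

$$K_i(|y\rangle\langle y|)=\operatorname{Re}\langle+,y|\hat b_i|-,y\rangle\le\int|\langle+,y|E_m|-,y\rangle|\,dm\le c_i(y). \tag{7}$$

Discarding part of the record cannot decrease an overlap, so the condition also holds for any partial readout.

Conversely, apply the measurement operators

$$M_m=\sum_x\sqrt{p_x(m)}\,|x\rangle\langle x| \tag{8}$$

and then image the pinholes. The first step has the required statistics. The labels from the second step satisfy

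$$\hat b_i=\int M_mZ_iM_m\,dm=Z_i\otimes C_i,\qquad C_i=\sum_yc_i(y)|y\rangle\langle y|. \tag{9}$$

Hence $K_i(\omega)=\operatorname{Tr}(C_i\omega)\ge K$. ∎

This is a two-way counterpart, for path knowledge, of the link between gentle measurement and differential privacy.$^{10}$

The apparatus (8) loses no photons. If the paths of any set of photons are recorded beforehand, each of their labels disagrees with that record with probability at most $(1-K)/2$. Its accuracy can also be stated with both pinholes open. For every input $\psi$, Eq. (9) gives

$$\int\|[Z_i,M_m]\psi\|^2dm=2-2\langle C_i\rangle\le2(1-K).$$

The left side is Ozawa's mean-square disturbance of the path observable.$^{16}$

We also need a symmetrized form of the criterion. Let $\bar p_k$ be the average of $p_x$ over strings with $k$ dark entries. A uniformly random pair of neighbours with $k$ and $k+1$ dark entries has uniform marginals. Since $\sqrt{pp'}$ is jointly concave,

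$$\int\sqrt{\bar p_k\,\bar p_{k+1}}\,dm\ge K. \tag{10}$$

### 3.2 A duality relation for $N$ photons

**Theorem 2.** For every apparatus and every $|V|<1$,

$$\boxed{\,W^2+K^2\le1+(N-1)(1-V^2)(1-W^2)(1-K^2).\,} \tag{11}$$

Equivalently, with $n=1+(N-1)(1-V^2)=L+V^2$,

$$W^2K^2\le n\,(1-W^2)(1-K^2). \tag{12}$$

**Proof.** The equivalence follows from the identity $W^2K^2-(1-W^2)(1-K^2)=W^2+K^2-1$. We may assume $W>0$.

On functions of $(x,m)$, use the inner product $\langle f,g\rangle=\sum_xP(x)\int fg\,dm$. Let $\phi(x,m)=\sqrt{p_x(m)}$, and let $\phi_i$ be the same function with $x_i$ reversed. Define

$$e(x,m)=s(x)-\frac{\ell(m)}{W^2},\qquad \ell(m)=\mathbb E[s|m],\qquad G=\sum_iw_i(\phi_i-K\phi). \tag{13}$$

We apply the Cauchy–Schwarz inequality to $e\phi$ and $G$.

First, $\mathbb E\,\ell^2=\mathbb E\,s\ell=W^2F_0$. Therefore

$$\langle e\phi,s\phi\rangle=0,\qquad \|e\phi\|^2=F_0\,\frac{1-W^2}{W^2}. \tag{14}$$

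Second, $P(x)w_i=x_iP(y)/2$, and $e(+,y,m)-e(-,y,m)=2/(1-V^2)$ for every $m$. Summing over $x_i$ gives

$$\langle e\phi,w_i\phi_i\rangle=\frac{1}{1-V^2}\sum_yP(y)c_i(y)\ge\frac K{1-V^2}. \tag{15}$$

Together with Eq. (14), this yields $\langle e\phi,G\rangle\ge KF_0$.

Third, at each $x$,

$$u_i^2:=\int(\phi_i-K\phi)^2dm=1+K^2-2Kc_i(y)\le1-K^2.$$

The $w_i$ are independent, with $\mathbb E|w_i|=1$ and $\mathbb Ew_i^2=1/(1-V^2)$. The weighted Cauchy–Schwarz inequality thus gives

$$\|G\|^2\le\sum_{i,j}\mathbb E\big[|w_j||w_i|u_i^2\big]\le(1-K^2)\Big[\frac N{1-V^2}+N(N-1)\Big]=(1-K^2)F_0\,n. \tag{16}$$

Substituting these three estimates in $\langle e\phi,G\rangle^2\le\|e\phi\|^2\|G\|^2$ proves Eq. (12). ∎

The proof needs much less than the worst-case calibration (3). In a term of Eq. (16) with $j\ne i$, the factor $|w_j|$ makes $x_j$ uniformly distributed, which describes a photon sent through a random pinhole. By Eq. (7) and linearity, it suffices that $K_i(\omega)\ge K$ in two situations:

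1. All other photons are in $\rho_V$.
2. Any one of them takes a random path, and the rest are in $\rho_V$.

So Eq. (11) can be tested by inserting one or two marked photons into the actual beam.

### 3.3 Wire grids and other photon-by-photon devices

**Theorem 3.** Suppose each photon is measured separately. The measurement may depend on all earlier outcomes, and the labels may depend on the whole record. Then $W^2+K^2\le1$ for every $N$.

**Proof.** Let $h$ be the record preceding photon $i$. Let $c_h$ be the overlap of that photon's bright and dark outcome distributions, given $h$. The proof of Theorem 2 uses only overlaps. With $N=1$, it bounds the conditional Fisher information by $(1-c_h^2)/(1-V^2)$.

In Eq. (6), the factors describing later photons are common to both strings and integrate to one. Thus $c_i(y)$ is the average of $c_h$ over histories generated by $y$. Averaging over $y$ gives $\mathbb Ec_h\ge K$, and so $\mathbb Ec_h^2\ge K^2$. Conditional Fisher informations add, whence $F\le N(1-K^2)/(1-V^2)$. ∎

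This covers wires of any thickness, phase masks, and grids repositioned in response to earlier counts.

## 4. THE OPTIMAL APPARATUS

### 4.1 Measurement of an arbitrary visibility

For $0\le K<1$, let

$$\mu(K)=\min\Big\{\int g'^2:\ \int g^2=1,\ \int g^2\cos\varphi\ge K\Big\}. \tag{17}$$

Here $g$ is real and $2\pi$-periodic with square-integrable derivative, and the integrals use $d\varphi/2\pi$. This is the known minimum-uncertainty problem for angle and angular momentum, whose solutions are Mathieu functions.$^{17}$ Appendix A proves the properties that we need:

**(a)** The function $\mu$ is nondecreasing and convex.

**(b)** Every finitely supported distribution $r$ on the integers has variance at least $\mu\big(\sum_j\sqrt{r_jr_{j+1}}\big)$. There is a symmetric distribution on the integers with variance $\mu(K)$ and $\sum_j\sqrt{r_jr_{j+1}}\ge K$.

**(c)** $\dfrac{K^2}{4(1-K^2)}\le\mu(K)\le\dfrac{\min\{2K^2,1\}}{4(1-K^2)}$.

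**(d)** For $0\le\tau\le1$, $\ \mu(\tau K)\ge\mu(K)\Big[1-\dfrac{20(1-\tau)}{1-K^2}\Big]$.

**Theorem 4.** Let $0<K<1$ and $|V|<1$. Let $F_*$ be the supremum of $F$ over all apparatuses with knowledge at least $K$. Then

$$\boxed{\,\frac1{F_*}=\frac{1-V^2}{N}+\frac{4\mu(K)}{N^2}(1-\vartheta),\qquad0\le\vartheta\le\frac8{\sqrt{N(1-V^2)}}.\,} \tag{18}$$

The right side with $\vartheta=0$ is the exact variance of an unbiased estimate obtained with a single pointer. That apparatus does not depend on $V$.

**Proof.** *Construction.* Take the symmetric distribution $r$ from (b), and prepare a pointer in the state $\sum_j\sqrt{r_j}\,|j\rangle$. Let the photons pass one at a time. The dark mode advances the pointer by one step, and the bright mode leaves it alone. Each photon can be imaged as soon as it has passed. Read the pointer once, at the end.

This realizes Eq. (8) with $p_x(m)=r_{m-k}$, so the knowledge is at least $K$. The estimate $\hat V=1-2m/N$ is unbiased and has variance $4[v+\mu(K)]/N^2$. The Cramér–Rao inequality gives $\vartheta\ge0$.

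*Limit for any apparatus.* Put $\Delta=(1-W^2)/W^2$, so that $1/F=4v(1+\Delta)/N^2$. We must show that

$$\Delta\ge\frac{\mu(K)}v\Big(1-\frac4{\sqrt v}\Big). \tag{19}$$

This is trivial for $v\le16$, so assume $v>16$. We use one estimate for $K$ close to 1 and another for the remaining range.

Equation (12), property (c) and $n\le4v+1$ give

$$\Delta\ge\frac{K^2}{n(1-K^2)}\ge\frac{4K^2\mu(K)}{4v+1}\ge\frac{\mu(K)}v\Big[1-(1-K^2)-\frac1{4v}\Big]. \tag{20}$$

For the second estimate, let $r^{(m)}_k=B_N(k)\bar p_k(m)/P(m)$ be the distribution of $k$ given the record. Put $\kappa_m=\sum_k\sqrt{r^{(m)}_kr^{(m)}_{k+1}}$. By Eq. (10),

$$\mathbb E\kappa_m\ge\tau K,\qquad\tau:=\sum_k\sqrt{B_N(k)B_N(k+1)}. \tag{21}$$

Since $s$ is affine in $k$, the law of total variance gives $1-W^2=\mathbb E\operatorname{Var}(k|m)/v$. Properties (a) and (b), with Jensen's inequality, now imply

$$\Delta\ge1-W^2\ge\frac{\mathbb E\,\mu(\kappa_m)}v\ge\frac{\mu(\tau K)}v. \tag{22}$$

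A similar convexity step is used in spin-squeezing bounds.$^{18}$

To estimate $\tau$, note that

$$\frac{B_{N-1}(k)}{B_N(k)}=\frac{N-k}{N(1-q)},\qquad\frac{B_{N-1}(k-1)}{B_N(k)}=\frac k{Nq}.$$

Under $B_N$, these ratios have mean one and variances $q/[N(1-q)]$ and $(1-q)/(Nq)$. For any two distributions, $\sum(\sqrt B-\sqrt{B'})^2\le\sum(B-B')^2/B$. The triangle inequality through $\sqrt{B_{N-1}}$ therefore gives

$$\sqrt{2(1-\tau)}=\big\|\sqrt{B_N(\cdot)}-\sqrt{B_N(\cdot+1)}\big\|_2\le\sqrt{\frac q{N(1-q)}}+\sqrt{\frac{1-q}{Nq}}=\frac1{\sqrt v}.$$

With (d), Eq. (22) becomes

$$\Delta\ge\frac{\mu(K)}v\Big[1-\frac{10}{v(1-K^2)}\Big]. \tag{23}$$

If $1-K^2\le3/\sqrt v$, then Eq. (20) implies Eq. (19). Otherwise Eq. (23) does. ∎

The bound on $\vartheta$ is uniform in $K$, so Theorem 4 describes the whole trade-off curve for large $L$. It also gives the best value of the duality sum. For $L>1$,

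$$2-\frac2{\sqrt L}\ \le\ \sup\,(W^2+K^2)\ \le\ 2-\frac2{1+\sqrt{L+V^2}}. \tag{24}$$

For the lower bound, choose $1-K^2=L^{-1/2}$. The pointer then has $1-W^2\le\mu(K)/v\le L^{-1/2}$, by (c).

For the upper bound, put $\delta=1-(W^2+K^2)/2$. Since $(1-W^2)(1-K^2)\le\delta^2$, Eq. (11) gives $1-2\delta\le(n-1)\delta^2$. This is equivalent to $\delta\ge1/(1+\sqrt n)$.

### 4.2 The exact optimal test for dark fringes

Afshar's wires are meant to check that the dark fringes are dark. More generally, an apparatus may be asked to raise an alarm when the visibility falls below $V_0$. This problem has an exact solution for every $N$.

**Theorem 5.** Let $K=\cos\theta$ with $0\le\theta\le\pi/2$, let $-1<V_0\le1$, and let $0\le\alpha<1$. Define

$$\gamma_k^*=\min\{\max\{\gamma+k\theta,0\},\pi/2\},\qquad A^*(V)=\sum_kB_N(k)\sin^2\gamma_k^*. \tag{25}$$

Choose $\gamma$ so that $A^*(V_0)=\alpha$, taking $\gamma=\arcsin\sqrt\alpha$ if $V_0=1$.

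Consider any apparatus with knowledge at least $K$ whose alarm probability at $V_0$ is at most $\alpha$. At every $-1<V<V_0$, its alarm probability is at most $A^*(V)$. A single apparatus attains $A^*(V)$ for all $V$.

**Proof.** Such a $\gamma$ exists by continuity. Write the alarm probability under $\bar p_k$ as $a_k=\sin^2\gamma_k$, with $0\le\gamma_k\le\pi/2$, and put $a^*_k=\sin^2\gamma_k^*$. Keeping only the alarm in Eq. (10) gives $\cos(\gamma_{k+1}-\gamma_k)\ge\cos\theta$. Hence $|\gamma_{k+1}-\gamma_k|\le\theta$.

If $V_0=1$, then $\gamma_0\le\gamma$, and so $\gamma_k\le\gamma_k^*$ for every $k$. This proves the bound in that case.

Now let $V_0<1$. If $a_k\ge a^*_k$ for all $k$, the constraint at $V_0$ forces equality for all $k$. Otherwise, let $j$ be the first index with $\gamma_j<\gamma_j^*$. Then $\gamma_j<\gamma+j\theta$, so $\gamma_k\le\gamma_k^*$ for all $k\ge j$. Thus $a^*_k-a_k$ is nonpositive for $k<j$ and nonnegative for $k\ge j$.

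The ratio $R_k=B_N(k;V_0)/B_N(k;V)$ is positive and decreasing in $k$. Comparing term by term,

$$R_j\sum_k(a_k^*-a_k)B_N(k;V)\ge\sum_k(a_k^*-a_k)B_N(k;V_0)\ge0.$$

This proves the bound. Finally, the two-outcome readout with $p_x(\text{alarm})=\sin^2\gamma_k^*$ has all overlaps at least $\cos\theta$. Theorem 1 realizes it. ∎

The statistical half of this proof is the argument for uniformly most powerful private tests on binary data.$^{19}$ Theorem 1 is what turns it into an optimum over all quantum measurements. The apparatus can be built by counting $k$ coherently, rotating a two-level pointer through $\gamma_k^*$, and undoing the count. Unlike the apparatus of Theorem 4, this implementation stores the photons.

For Afshar's case, take $V_0=1$, $\alpha=0$ and $\theta=\pi/(2k_0)$ with $k_0\ge1$. Perfect fringes never trigger the alarm. Let $\beta$ be the probability of missing a visibility $V<1$, and let $\mathcal E=N(1-K)/2$. For this apparatus, $\mathcal E$ bounds the expected *total* number of wrong path labels. Then

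$$\beta\le\Pr(k<k_0),\qquad\mathcal E=N\sin^2\frac\theta2\le\frac{\pi^2N}{16k_0^2}. \tag{26}$$

With $k_0=Nq/2$, the Chernoff bound gives $\beta\le e^{-Nq/8}$, while $\mathcal E\le\pi^2/(4Nq^2)$. Both vanish as $N\to\infty$.

No fixed mask can do this. For one photon, the triangle inequality in the plane gives

$$\int\sqrt{p_+\,[(1-q)p_++qp_-]}\,dm\ge\sqrt{1-q+qK^2}.$$

Overlaps multiply over independent photons. A test with error probabilities $\alpha,\beta$ requires the $N$-photon overlap to be at most $\sqrt\alpha+\sqrt\beta$. Hence $(\sqrt\alpha+\sqrt\beta)^2\ge[1-q(1-K^2)]^N\ge1-2Nq(1-K)$, or

$$\mathcal E_{\rm mask}\ge\frac{1-(\sqrt\alpha+\sqrt\beta)^2}{4q}\qquad\text{for every }N. \tag{27}$$

## 5. DISCUSSION AND CONCLUSION

A duality sum near 2 can be reached when both terms are properties of the apparatus, all photons are counted, and the visibility is arbitrary. The following values come from the formulas above, with $N=10^6$.

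- At $V=0.95$ and $K=0.999$, the pointer gives $W^2>0.994$ and $W^2+K^2>1.99$. Every wire grid has $W^2+K^2\le1$.
- To distinguish $V=1$ from $V\le0.99$, take $k_0=4500$. There are no false alarms, $\beta\le e^{-25}$, and $\mathcal E<0.031$. With probability above 96%, all one million labels are correct. A fixed mask with comparably small test errors has $\mathcal E$ of about 50 or more.

If $N(1-K^2)\to\lambda\in(0,\infty)$ at fixed $V$, Theorem 4 and property (c) give

$$N/F_*\longrightarrow1-V^2+1/\lambda. \tag{28}$$

In this limit $\mathcal E\to\lambda/4$. The visibility can therefore be measured within a constant factor of shot noise while the expected number of wrong labels stays bounded. Reaching shot noise exactly requires $N(1-K)\to\infty$, however slowly.

None of this violates complementarity. Equation (11) reduces to the one-photon bound at $N=1$. By Theorem 1, a record with $K\approx1$ says almost nothing about whether any particular photon was bright or dark when the other entries are fixed. It can still give their total accurately. The necessary resource is a joint quantum measurement, such as a pointer that stays coherent from one photon to the next. A wire provides no such resource.

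Our constructions assume ideal, lossless couplings. The limits in Theorems 2, 4 and 5 hold for imperfect apparatus too, and are stated for balanced beams. At finite $N$, Theorem 5 is exact, whereas Theorem 4 has the stated remainder.

## COROLLARY

We end with two extensions and a proposed experiment.

**Unknown fringe positions.** Let each photon have Bloch vector $(V\cos\chi,V\sin\chi,z)$, with $0<V<1$ and with $\chi$ and the imbalance $z$ unknown. Suppose $N(1-K^2)\to\lambda\in(0,\infty)$.

Apply the pointer of Theorem 4 along each of the two equatorial axes, using $M=\lceil N^{7/8}\rceil$ photons for each. By (c), each component is estimated with variance at most

$$M^{-1}+[M^2(1-K^2)]^{-1}=O(N^{-3/4}).$$

The resulting phase estimate $\hat\chi$ has error $O(N^{-3/8})$ in probability. Now apply the pointer along $\hat\chi$ to the remaining $N-2M$ photons. The conditional bias $V[\cos(\hat\chi-\chi)-1]$ is $O(N^{-3/4})$ in probability, which is negligible on the scale $N^{-1/2}$. The remaining error has zero mean and variance at most $[1-V^2+1/\lambda+o(1)]/N$.

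Equation (9) holds for every equatorial axis, with $C_i$ the same multiple of the identity. Every photon therefore keeps knowledge at least $K$. The precision (28) is thus reached without locating the fringes beforehand.

**Many slits.** For $d$ slits, let the bright mode be the uniform superposition. Let "dark" mean the maximally mixed state on its orthogonal complement, occurring with probability $q$. Let $\varepsilon$ be the worst-case label error in the calibration of Section 2.2, and define

$$K=1-\frac{d^2\varepsilon}{2(d-1)}.$$

Fix the bright and dark entries of the other photons. Expand each path state in the Fourier basis, and let $p_j(m)$ be the outcome density for Fourier mode $j$. Then $p_+=p_0$, and $p_-$ is the mean of the other $p_j$. Positivity of $E_m$ and concavity of the square root give

$$1-\varepsilon\le\frac1{d^2}\int\Big(\sum_j\sqrt{p_j}\Big)^2dm\le\frac1{d^2}\int\big(\sqrt{p_+}+(d-1)\sqrt{p_-}\big)^2dm=1-\frac{2(d-1)}{d^2}(1-c),$$

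where $c$ is the overlap of $p_+$ and $p_-$. The operators (8), built from the bright and dark projectors, give exactly this success probability. Hence Theorem 1 holds for every $d$. Theorems 2–5 follow for $0\le K\le1$, over their stated ranges, with $V$ replaced by $1-2q$.

**A two-photon experiment.** One two-level atom is enough to exceed the bound of Theorem 3. Prepare it on the equator of its Bloch sphere. Let each of two photons rotate it about the polar axis by $+\theta$ if bright and by $-\theta$ if dark. Then image both photons.

Pointer states for neighbouring strings have inner product $\cos\theta$, so $K=\cos\theta$. Reading the atom along the perpendicular equatorial axis gives probabilities $(1\pm V\sin2\theta)/2$. At $V=0$, this readout has $W^2=\tfrac12\sin^22\theta$. Choosing $\theta=\pi/6$ gives

$$W^2+K^2=\tfrac38+\tfrac34=\tfrac98.$$

Photon-by-photon devices cannot exceed 1. By Eq. (24), no two-photon apparatus can exceed $4-2\sqrt2\approx1.172$.

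## APPENDIX A

We prove the properties of $\mu$. The minimum in Eq. (17) exists because a minimizing sequence is bounded in $H^1$ of the circle, and so has a subsequence converging weakly in $H^1$ and strongly in $L^2$.

**(a)** Monotonicity is immediate. Given $g_1,g_2$ and $0\le t\le1$, put $g=[tg_1^2+(1-t)g_2^2]^{1/2}$. The constraint integrals mix linearly, and $g'^2\le tg_1'^2+(1-t)g_2'^2$ almost everywhere. This proves convexity.

**(b)** Let $r$ have mean $t$, and put $f(\varphi)=\sum_j\sqrt{r_j}\,e^{ij\varphi}$. Then $\int|f|^2=1$ and $\int|f|^2\cos\varphi=\sum_j\sqrt{r_jr_{j+1}}$. Almost everywhere, $|f|'=\operatorname{Re}[\bar f(f'-itf)]/|f|$. Therefore

$$\operatorname{Var}r=\int|f'-itf|^2\ge\int(|f|')^2. \tag{A.1}$$

Using $g=|f|$ in Eq. (17) proves the first claim.

For the second claim, let $a_j$ be the Fourier coefficients of a minimizer $g$, and put $r_j=|a_j|^2$. Since $g$ is real, $r$ is symmetric. Its variance is $\int g'^2=\mu(K)$, and $\sum_j|a_ja_{j+1}|\ge\int g^2\cos\varphi\ge K$.

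**(c)** The lower bound is a standard number–phase inequality.$^{20}$ An admissible $g$ has $\int g^2\sin^2\varphi\le1-K^2$. Integration by parts then gives

$$K\le\int g^2\cos\varphi=-2\int gg'\sin\varphi\le2\Big(\int g'^2\Big)^{1/2}\sqrt{1-K^2}. \tag{A.2}$$

For the upper bound, first take $g\propto\sum_jt^{|j|}e^{ij\varphi}$ with $K=2t/(1+t^2)$ and $0\le t<1$. Summing geometric series gives $\int g^2\cos\varphi=K$ and

$$\int g'^2=\frac{2t^2}{(1-t^2)^2}=\frac{K^2}{2(1-K^2)}. \tag{A.3}$$

This settles the case $K^2\le1/2$.

For larger $K$, take $g\propto|\cos(\varphi/2)|^p$ with $p=K/(1-K)>1$. Beta integrals give $\int g^2\cos\varphi=p/(p+1)=K$ and $\int g'^2=p^2/[4(2p-1)]$. Hence

$$4(1-K^2)\mu(K)\le\frac{2p^3+p^2}{2p^3+3p^2-1}\le1. \tag{A.4}$$

**(d)** We may assume $K>0$ and $\tau<1$. Put $\sigma=\sqrt{1+3K^2}$ and $K'=2K/\sigma<1$. Then $K'^2/(1-K'^2)=4K^2/(1-K^2)$, so (c) gives $\mu(K')\le8\mu(K)$. Also,

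$$K'-K=\frac{3K(1-K^2)}{\sigma(2+\sigma)}\ge\frac38K(1-K^2).$$

By convexity,

$$\frac{\mu(K)-\mu(\tau K)}{K(1-\tau)}\le\frac{\mu(K')-\mu(K)}{K'-K}\le\frac{56\,\mu(K)}{3K(1-K^2)}. \tag{A.5}$$

Since $56/3<20$, property (d) follows.
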